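\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}\newcommand{\BB}{\mathbb B}\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}\newcommand{\bF}{\mathbf F}\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}\newcommand{\by}{\mathbf y}\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\rg}{\mathbf R\Gamma}
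\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\chr}{char}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Eul}{Eul}

\begin{document}

\title[The Tamagawa number conjecture at inert primes]{The Tamagawa number conjecture for anticyclotomic twists of modular forms at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $2r$, let $K$ be an imaginary quadratic field satisfying the Heegner hypothesis, and let $p>\max(3,2r)$ be inert in $K$. Let $\chi$ be an anticyclotomic Hecke character of $p$-power conductor with $L(f,\chi^{-1},r)\neq0$. Under mild hypotheses we deduce the $p$-part of the Tamagawa number conjecture for this value from the main conjecture for Heegner classes. For elliptic curves this gives an unconditional result, at both ordinary and supersingular primes. For non-ordinary $f$ we also construct a zeta element of rank two, as the exterior product of two Heegner classes.
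\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Tamagawa number conjecture of Bloch and Kato \cite{BK} predicts the exact $p$-adic valuation of a normalized $L$-value. Sano \cite{Sa} recently studied it for a modular form twisted by an anticyclotomic Hecke character of an imaginary quadratic field $K$. He deduced it from the main conjecture for the $p$-adic $L$-function of Bertolini, Darmon and Prasanna \cite{BDP}, assuming that $p$ splits in $K$, that $K$ has class number one, and that the character is crystalline. His method is to pull the $p$-adic $L$-function back, along a local epsilon isomorphism, to an element of rank two in global cohomology.

This method does not reach the inert primes. At such a prime the twisted representation does not satisfy the Panchishkin condition, and no element of the Iwasawa algebra is known to interpolate its $L$-values. The functions of Andreatta--Iovita \cite{AI} and Kriz \cite{Kr} are not of this kind. In this article we treat inert primes by building the rank two element directly from Heegner classes.

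\subsection{Main results}\label{sec:main}

Let $f=\sum a_nq^n\in S_k(\Gamma_0(N))$ be a newform of weight $k=2r$. Let $K$ be an imaginary quadratic field of odd discriminant $-D_K<-3$, of any class number, in which all primes dividing $N$ split. Throughout we assume:
\begin{itemize}
\item $p>\max(3,k)$ is inert in $K$;
\item the residual representation of $f$ is absolutely irreducible on $G_K$;
\item the roots $\alpha,\beta$ of $X^2-a_pX+p^{k-1}$ are distinct.
\end{itemize}
The last condition is automatic if $f$ is ordinary or $a_p\in\QQ$.

Let $\chi$ be an anticyclotomic Hecke character of infinity type $(j,-j)$ and conductor $p^c$, with $c\ge0$. If $|j|<r$, the sign of the functional equation is $-1$. Complex conjugation exchanges $j$ and $-j$. So we assume $j\ge r$.

\begin{theorem}[= Theorem \ref{thm:main}]\label{A}
Suppose $L(f,\chi^{-1},r)\ne0$. Then the main conjecture for Heegner classes (Conjecture \ref{IMC}) implies the $p$-part of the Tamagawa number conjecture for $M_f(r)\otimes\chi$.
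\end{theorem}

For ordinary $f$, Conjecture \ref{IMC} is the conjecture of Perrin-Riou \cite{PR} and its analogue in higher weight. Combining Theorem \ref{A} with work of Bertolini--Longo--Venerucci \cite{BLV} and a local computation at supersingular primes, we obtain an unconditional statement.

\begin{corollary}\label{B}
Let $E/\QQ$ be an elliptic curve of conductor $N$, and let $p\geq5$ be inert in $K$. Assume:
\begin{itemize}
\item $p$ does not divide the class number of $K$, and $a_p\not\equiv\pm1\pmod p$;
\item $G_\QQ\to{\rm Aut}(E[p])$ is surjective;
\item for each $\ell\mid N$, $E[p]$ is ramified at $\ell$ and $E(\QQ_\ell)[p]=0$.
\end{itemize}
Let $\chi$ be any algebraic Hecke character whose $p$-adic avatar factors through the anticyclotomic $\ZZ_p$-extension, with $L(E/K,\chi^{-1},1)\ne0$. Then the $p$-part of the Tamagawa number conjecture holds for $h^1(E/K)(1)\otimes\chi$.
\end{corollary}

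For fixed $K$ and a fixed curve $E$ without complex multiplication, these assumptions exclude only a set of primes of density zero.

At non-ordinary primes we attach to $f$ two integral Iwasawa cohomology classes $\kappa^\sharp,\kappa^\flat$, made from generalized Heegner classes. The next theorem assumes no main conjecture.

\begin{theorem}[= Theorem \ref{thm:zeta}]\label{C}
Suppose $f$ is non-ordinary. Let $z=\Eul_N\cdot\,\kappa^\sharp\wedge\kappa^\flat$, where $\Eul_N$ is the product of the Euler factors at the primes dividing $N$. For every $\chi$ with $j\ge r$, the dual exponential of $z(\chi)$ is, up to a $p$-adic unit, the normalized $L$-value that appears in the Tamagawa number conjecture.
\end{theorem}

\subsection{Idea of the proof}

A root $\alpha$ of non-critical slope gives a stabilized Heegner class $\kappa_\alpha$. We compute the dual exponential of its twist by $\chi$:
$$\exp^*\kappa_\alpha(\chi)=E_\alpha(\chi)\,\cL(\chi)\cdot\eta_\alpha\, w^j .$$
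Here $E_\alpha$ is an Euler factor, $\cL(\chi)$ is essentially a square root of the $L$-value, $\eta_\alpha$ is a Frobenius eigenvector, and $w\in B_\dR^+$ is a CM period.

To prove this, we deform the CM point of conductor $p^n$ over $B_\dR^+$ so that its Hodge line becomes the line spanned by a fixed vector of the Tate module. These deformations stay bounded as $n\to\infty$. So, up to a bounded error, the Heegner cocycle is the coboundary of a Taylor series in $w$ of the Eichler integral of $f$. The dual exponential extracts one coefficient of this series.

In the non-ordinary case we take the exterior product of the formulas for $\alpha$ and $\beta$. Passing from $\kappa_\alpha\wedge\kappa_\beta$ to $\kappa^\sharp\wedge\kappa^\flat$ removes exactly the unwanted Gamma factors and powers of $p$. In the ordinary case there is only one class, and a local epsilon isomorphism replaces the second.

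\subsection{Related topics}

\subsubsection{Reciprocity laws}
For split ordinary $p$, the formula for $\exp^*\kappa_\alpha(\chi)$ follows from the work of Castella--Hsieh \cite{CH}, which uses Perrin-Riou's big logarithm. Burungale and Sangiovanni Vincentelli \cite{BSV} prove a reciprocity law for other classes, also at split primes. Our way of recovering $\exp^*$ from a limit of logarithms is modelled on Colmez's cyclotomic argument \cite{Co}. Period coordinates on the supersingular locus were used for Maass--Shimura derivatives by Kriz \cite{Kr}.

\subsubsection{Elements of rank two}
An element such as $z$ is predicted by Kato \cite{Ka} and Kataoka--Sano \cite{KS}. In \cite{Sa} its integrality at split primes is deduced from the main conjecture, whereas our $z$ is integral by construction. The passage to $\kappa^\sharp,\kappa^\flat$ adapts a device of Sprung \cite{Sp}. Signed Heegner classes of weight two appear in \cite{CW,BLV}.

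\subsubsection{Remaining cases}
We do not treat primes ramified in $K$. For $k\ge4$ we leave Theorem \ref{A} conditional. For the ordinary main conjecture in higher weight see \cite{LPV}.

\subsection{General notation}

Fix embeddings $\overline\QQ\subset\CC$ and $\overline\QQ\subset\overline\QQ_p\subset B_\dR^+$. We write $x\sim y$ if $x$ and $y$ differ by a unit of $\overline\ZZ_p$. The Hodge--Tate weight of $\QQ_p(1)$ is $1$, and $t\in B_\dR^+$ is Fontaine's period. As in \cite{Sa}, infinity type $(j,-j)$ means $\chi((x))=(x/\bar x)^j$ for $x\equiv1$ modulo the conductor, and the $p$-adic avatar is normalized by arithmetic Frobenius. Put
$$\delta=\sqrt{-D_K},\qquad J=\prod_{|i|<r}(j+i)=\frac{(j+r-1)!}{(j-r)!}.$$

Let $\cO_p$ be the ring of integers of $K_p$. Let $F/K_p$ be a large finite extension with ring of integers $\cO$. Let $S$ be the set of places dividing $Np\infty$.

Let $H_n$ be the ring class field of conductor $p^n$, let $H=H_0$, and let $\cK_n$ be the completion of $H_n$ in $\overline\QQ_p$. The prime $(p)$ splits completely in $H$, and $U_n=\Gal(H_\infty/H_n)$ equals $\Gal(\cK_\infty/\cK_n)$. Fix a topological generator $\gamma$ of $U=U_0$. Put $d_n=[U:U_n]$ and $\gamma_n=\gamma^{d_n}$. Thus $d_n=(p+1)p^{n-1}$ for $n\ge1$.

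\section{Statement of the main results}

Let $Y=Y_0(N)$, viewed as a stack. Adding a full level $3$ structure gives a Galois cover by a scheme, of degree prime to $p$, and we use it implicitly when citing results on schemes. Let $\cT$ be the $p$-adic Tate module of the universal curve, and set
$$\cS={\rm Sym}^{k-2}\cT\otimes(\det\cT)^{1-r}.$$
Isogenies induce rational identifications between fibres of $\cS$, and scalars act trivially. The determinant induces a perfect symmetric pairing $(\ ,\ )$ on $\cS$. We write $\cT_\dR$ and $\cS_\dR$ for the de Rham analogues.

Let $T$ be the $\cO$-dual of the $f$-eigenspace in $H^1(Y_{\overline\QQ},\cS\otimes\cO)$. Then $V=T\otimes F$ is the realization of $M_f(r)$, and $T\simeq T^*(1)$. Put $V_\chi=V\otimes\chi^{-1}$, $T_\chi=T\otimes\chi^{-1}$ and $D=D_{\rm cris}(V|_{G_{\QQ_p}})$. Let $\bd\in\bigwedge^2D$ be $t^{-1}$ times a generator of $\bigwedge^2T$.

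\subsection{The Tamagawa number conjecture}

Choose $A/H$ with complex multiplication by $\cO_K$ and good reduction above $p$, and a differential $\omega_A$, such that $(A(\CC),\omega_A)=(\CC/\Omega\cO_K,dz)$. Let $e\in T_pA$ be the class of $\Omega$. Let $\psi:G_H\to\cO_p^\times$ give the action on $T_pA$. The character $\nu=\psi/\bar\psi$ identifies $U$ with the norm one subgroup of $\cO_p^\times$, and $U_n$ with its elements congruent to $1$ modulo $p^n$.

Identify de Rham homology with cohomology by the polarization. Let $\omega_A,\eta_A$ be a basis of CM eigenvectors with $\langle\omega_A,\eta_A\rangle=1$. By the $p$-adic comparison isomorphism we may write
$$e=a(\omega_A+w\eta_A),\qquad a\in B_\dR^+,\quad aw\in tB_\dR^+ .$$
For $x\in\cO_p$ we have $xe=a(\bar x\omega_A+xw\eta_A)$. Hence the generator $\xi=\frac12e\wedge\delta e$ of $\det T_pA$ equals $\delta a^2w\,\omega_A\wedge\eta_A$, and
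\begin{equation}\label{w}
a^2w\sim t,\qquad \sigma(w)=\nu(\sigma)w\quad(\sigma\in G_{K_p}).
\end{equation}
In particular $a$ is a unit and $w$ is a uniformizer of $B_\dR^+$.

On $U$ we have $\chi=\nu^j\epsilon$, where $\epsilon$ has finite order and conductor $p^c$. The Hodge--Tate weights of $V_\chi$ are $r-j$ and $1-r-j$ at the inclusion $K_p\subset F$, and they are positive at the other embedding. So the target of $\exp^*$ on $H^1(K_p,V_\chi)$ is the two-dimensional space
$$D_\chi=(\cK_c\otimes_{K_p}D)^{\epsilon}\,w^j\ \subset\ (\overline\QQ_p\otimes_FD)\,w^j .$$
For a global class we write $\exp^*$ for $\exp^*\circ\loc$, where $\loc$ is localization at $p$.

Let $M=M_f(r)\otimes\chi$. Choose a basis $\mathsf b$ of $\bigwedge^2H_B(M)^+$ that generates $\bigwedge^2T_\chi^*(1)$, and a basis $\mathsf t$ of the determinant of the tangent space of $M$. Let $\Omega_{\mathsf b,\mathsf t}$ be the resulting period and $\mathsf t^*\in\bigwedge^2D_\chi$ the dual basis. The rationality of $L(f,\chi^{-1},r)/\Omega_{\mathsf b,\mathsf t}$ is known, by work of Shimura. We use the formulation of \cite[Appendix A]{Sa}.

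\begin{conjecture}[The Tamagawa number conjecture]\label{TNC}
Suppose $L(f,\chi^{-1},r)\neq0$. Then $H^1_f(K,V_\chi)$ and $H^1_f(K,V_\chi^*(1))$ vanish, and the map
$${\det}_F^{-1}\rg(G_{K,S},V_\chi)={\bigwedge}^2H^1(G_{K,S},V_\chi)\xrightarrow{\exp^*}{\bigwedge}^2D_\chi$$
sends some basis of ${\det}_\cO^{-1}\rg(G_{K,S},T_\chi)$ to $L_S(f,\chi^{-1},r)\,\Omega_{\mathsf b,\mathsf t}^{-1}\,\mathsf t^*$.
\end{conjecture}

Put $L^{\rm alg}(\chi)=(2\pi i)^{2j-1}\Omega^{-4j}L(f,\chi^{-1},r)$. Define $L^{\rm alg}_S(\chi)$ in the same way with the Euler factors in $S$ removed. By purity these factors are non-zero.

\begin{lemma}\label{period}
We have $L_S(f,\chi^{-1},r)\,\Omega_{\mathsf b,\mathsf t}^{-1}\,\mathsf t^*\sim L_S^{\rm alg}(\chi)\,\bd\,w^{2j}$.
\end{lemma}

\begin{proof}
The left side does not depend on $\mathsf t$, so $\mathsf t$ may be chosen over $\overline\QQ$. Over $H_c$ the motive $\bigwedge^2M$ becomes $h_1(A)^{\otimes4j}(1-2j)$, the tensor power being taken over $K$. Take $\mathsf b=(2\pi i)^{1-2j}e^{\otimes4j}$ and $\mathsf t^*=\omega_A^{\otimes4j}$. The complex period is $(2\pi i)^{1-2j}\Omega^{4j}$. By \eqref{w}, the $p$-adic period is $t^{1-2j}(aw)^{4j}\sim tw^{2j}$. Since $\bigwedge^2V_\chi$ is the dual of the realization of $\bigwedge^2M$ twisted by $2$, we get $\mathsf t^*\sim\bd\,w^{2j}$.
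\end{proof}

\subsection{Heegner classes}\label{sec:heeg}

The definition of $T$ gives a tautological class in $H^1(Y_{\overline\QQ},T\otimes\cS)$. We lift it to
$$\fh\in H^1(Y_{\ZZ[1/Np]},T\otimes\cS),\qquad T_p\fh=a_p\fh .$$
For $k>2$ there is a unique lift, because $Y_{\overline\QQ}$ has cohomology with coefficients in $\cS$ only in degree one. For $k=2$ we take the Kummer class of $x\mapsto(x)-(\infty)\in J_0(N)$.

Give $A$ the level structure $A[\mathfrak N]$, where $\cO_K/\mathfrak N\simeq\ZZ/N$. Let $x_n\in Y(H_n)$ correspond to the quotient $A_n$ of $A$ with $T_pA_n=T_pA+\ZZ_pp^{-n}e$. We regard every $\cS_{x_n}\otimes\cO$ as a lattice in $W=\cS_{x_0}\otimes F=\bigoplus_{|i|<r}F(\nu^i)$. Put
$$\bv=e^{k-2}\xi^{1-r}\in W,\qquad W_n=p^{n(r-1)}\cS_{x_n}\otimes\cO .$$

The $U_n$-orbit of the line through $p^{-n}e$ in $T_pA_n/p$ has at least $p\ge k-1$ elements. The $(k-2)$-th powers of $k-1$ pairwise independent vectors span ${\rm Sym}^{k-2}\mathbb F_p^2$. So $\bv$ generates $W_n$ over $\cO[[U_n]]$. With $R=\cO[[U]]$, comparing ranks gives
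$${\rm Ind}_{U_n}^UW_n=R_n:=R/P_n,\qquad P_n=\prod_{|i|<r}\bigl(\nu(\gamma_n)^{-i}[\gamma_n]-1\bigr),$$
where $\bv$ corresponds to $1$. Galois groups act on $R$ by multiplication. For $x\in R$, or a class $x$ with coefficients in $T\otimes R$, let $x(\chi)$ be its image under $[u]\mapsto\chi^{-1}(u)$. For large $n$,
\begin{equation}\label{Pn}
P_n(\chi)\sim p^{n(k-1)}J .
\end{equation}

Define
$$y_n=p^{n(r-1)}x_n^*\fh\in H^1(H_n,T\otimes W_n)=H^1(H,T\otimes R_n).$$
These classes are unramified outside $S$, and global cohomology is taken with this restriction from now on. The operator $T_p$ is $p^{r-1}$ times the sum over $p$-isogenies. Hence the projection $R_{n+1}\to R_n$ sends
\begin{equation}\label{norm}
y_1\mapsto a_py_0,\qquad y_{n+1}\mapsto a_py_n-\iota_ny_{n-1}\quad(n\ge1),
\end{equation}
where $\iota_n:R_{n-1}\to R_n$ is the $R$-linear map inducing $p^{k-2}$ times restriction. Put $Q_0=P_0$ and $Q_n=P_n/P_{n-1}$.

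\begin{lemma}\label{unit}
The map $\iota_n$ is multiplication by $u_nQ_n$ for some $u_n\in R^\times$. For $n\ge2$ we have $u_nQ_n\equiv p^{k-1}\pmod{P_{n-1}}$.
\end{lemma}

\begin{proof}
The element $\iota_n(1)$ is killed by $P_{n-1}$, so it equals $u_nQ_n$ with $u_n\in R_{n-1}$. Its image in $R_{n-1}$ is $p^{k-2}[U_{n-1}:U_n]$. Now $Q_n$ is a product of $k-1$ geometric sums. At any character of $R_{n-1}$ each of them has valuation $1$, except that for $n=1$ one of them equals $p+1$. Hence $u_n$ is a unit of $R_{n-1}$, and it lifts to a unit of $R$.
\end{proof}

Suppose $f$ is ordinary, with unit root $\alpha$. By \eqref{norm}, the classes $\alpha^{-n-1}(\alpha y_n-\iota_ny_{n-1})$ are compatible. They define $\kappa_\alpha\in H^1(H,T\otimes R)$. Put $\by_{\alpha,n}=\alpha^{n+1}\kappa_\alpha$.

\begin{proposition}\label{signed}
Suppose $f$ is non-ordinary, and put $u_0=1$. There are $\kappa^\sharp,\kappa^\flat\in H^1(H,T\otimes R)$ such that the classes defined by
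$$\tilde y_{-1}=\kappa^\flat,\qquad\tilde y_0=\kappa^\sharp,\qquad\tilde y_{n+1}=a_p\tilde y_n-u_nQ_n\tilde y_{n-1}$$
lift $y_n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
Let $\mathcal M\subset\prod_{n\ge0}R_n$ be the module of sequences satisfying the relations \eqref{norm}. It is the kernel of a surjective endomorphism of $\prod R_n$, so $(y_n)$ comes from $H^1(H,T\otimes\mathcal M)$. The recursion in the statement defines a map $R^2\to\mathcal M$, $(m_{-1},m_0)\mapsto(m_n)_{n\geq 0}$. It suffices to show that this map is bijective.

Suppose $m_n=P_nm_n'$ for all $n\ge0$. Then $u_nm'_{n-1}=a_pm'_n-Q_{n+1}m'_{n+1}$ for $n\ge1$. Both $a_p$ and $Q_{n+1}$ lie in the radical of $R$. So all $m_n'$ vanish, and then so does $m_{-1}$.

Given $n\geq0$, start from $m_n=0$ and $m_{n-1}=P_{n-1}$, where $P_{-1}=1$. The recursion can be run backwards, and gives $m_i\in P_iR$ for all $i\le n$. Moreover $m_{n+1}=-u_nP_n$, which generates the kernel of $R_{n+1}\to R_n$. Hence the image is dense. By compactness it is all of $\mathcal M$.
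\end{proof}

In the non-ordinary case, for either root $\alpha$, put $\by_{\alpha,n}=\alpha\tilde y_n-u_nQ_n\tilde y_{n-1}$. In both cases $\by_{\alpha,n}$ lifts $\alpha y_n-\iota_ny_{n-1}$, and we set
\begin{equation}\label{lim}
\kappa_\alpha(\chi)=\lim_n\alpha^{-n-1}\by_{\alpha,n}(\chi).
\end{equation}
In the non-ordinary case, consecutive terms differ by the value at $\chi$ of $\alpha^{-n-2}(p^{k-1}-u_{n+1}Q_{n+1})\tilde y_n$. This tends to zero by Lemma \ref{unit} and \eqref{Pn}, because $v_p(\alpha)<k-1$.

\subsection{The Iwasawa main conjecture}

Let $\Gamma$ be the Galois group of the anticyclotomic $\ZZ_p$-extension, and let $\Lambda=\cO[[\Gamma]]$. Fix a finite order character $\theta$ of $\Gal(H_\infty/K)$. We consider those $\chi$ for which $\chi\theta^{-1}$ factors through $\Gamma$; every $\chi$ arises for some $\theta$. Let $\Psi:G_K\to\Lambda^\times$ be $\theta$ times the tautological character, and put
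$$\TT=T\otimes\Lambda(\Psi^{-1}),\qquad\bH^i=H^i(G_{K,S},\TT),\qquad\bH_p=H^1(K_p,\TT).$$
Applying $[u]\mapsto\Psi(u)^{-1}$ and corestricting from $H$ to $K$ turns the classes above into classes over $K$. We keep their names. Set
$$\Eul_N=\prod_{v\mid N}\det\bigl(1-\Psi({\rm Fr}_v)^{-1}{\rm Fr}_v^{-1}\mid V^{I_v}\bigr)\in\Lambda .$$

For a submodule $\bF\subset\bH_p$, let $\Sel_\bF\subset\bH^1$ be its preimage. Let $X_\bF$ be the Pontryagin dual of the group of classes in $H^1(G_{K,S},\TT^\vee(1))$ that are trivial at all $v\mid N$ and orthogonal to $\bF$. For $\kappa\in\Sel_\bF$, let ${\rm HMC}(\bF,\kappa)$ be the statement that $\Sel_\bF$ and $X_\bF$ have rank one and
$$\chr(X_{\bF,\rm tors})=\chr(\Sel_\bF/\Lambda\kappa)^2 .$$
If $f$ is ordinary, let $T^+\subset T$ be the saturated $G_{\QQ_p}$-stable line of Hodge--Tate weight $r$, and define $\TT^+$ and $V^+_\chi$ accordingly. If $f$ is non-ordinary, put $z=\Eul_N\cdot\,\kappa^\sharp\wedge\kappa^\flat\in\bigwedge^2\bH^1$.

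\begin{conjecture}[The main conjecture for Heegner classes]\label{IMC}\
\begin{itemize}
\item[(i)] If $f$ is ordinary, then ${\rm HMC}(H^1(K_p,\TT^+),\kappa_\alpha)$ holds.
\item[(ii)] If $f$ is non-ordinary, then $\bH^2$ is torsion and $\chr(\bigwedge^2\bH^1/\Lambda z)=\chr(\bH^2)$.
\end{itemize}
\end{conjecture}

For elliptic curves we deduce (ii) from the usual signed main conjecture in Appendix \ref{app}.

\begin{theorem}\label{thm:main}
If $L(f,\chi^{-1},r)\ne0$, then Conjecture \ref{IMC} implies Conjecture \ref{TNC}.
\end{theorem}

\begin{theorem}\label{thm:zeta}
If $f$ is non-ordinary, then $\exp^*z(\chi)\sim L_S^{\rm alg}(\chi)\,\bd\,w^{2j}$ for every $\chi$ with $j\geq r$.
\end{theorem}

\section{The explicit reciprocity law}

\subsection{Choice of bases}

Identify $D^*$ with the $f$-part of $H^1_\dR(Y,\cS_\dR)\otimes F$. It contains the class of the differential $\omega_f$ attached to $f$. Normalize its Frobenius $\varphi$ to have eigenvalues $\alpha,\beta$. We use the standard compatibility between the crystalline and de Rham comparison isomorphisms. From now on $\alpha$ is a root with $v_p(\alpha)<k-1$.

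\begin{lemma}\label{FL}
There is a unique $\eta_\alpha\in D$ that kills $(D^*)^{\varphi=\alpha}$ and satisfies $\eta_\alpha(\omega_f)=1$.
\begin{itemize}
\item[(i)] If $f$ is ordinary, then $t^r\eta_\alpha$ is a generator of $T^+$ times a unit of $\widehat{\ZZ}_p^{\rm ur}\otimes\cO$.
\item[(ii)] If $f$ is non-ordinary, then $\eta_\alpha\wedge\eta_\beta\sim(\alpha-\beta)p^{1-k}\bd$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $p>k$, the lattice $T^*$ corresponds to a strongly divisible lattice $\mathcal N\subset D^*$. By Faltings' integral comparison and the $q$-expansion principle, its last filtration step is $\cO\omega_f$; see \cite[\S1]{DFG}. The correspondence respects duality, so $\bigwedge^2\mathcal N$ is dual to $\cO\bd$.

We have $\varphi\omega_f\in p^{k-1}\mathcal N$. So $\omega_f$ is not an $\alpha$-eigenvector, and $\eta_\alpha$ exists. In the ordinary case the same inclusion shows that the unit root line is a complement to $\cO\omega_f$ in $\mathcal N$. Then $\eta_\alpha$ generates the strongly divisible lattice of $T^+$, which is (i).

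For (ii), take a basis $\omega_f,m$ of $\mathcal N$. Write $p^{1-k}\varphi\omega_f=x\omega_f+ym$ and $\varphi m=x'\omega_f+y'm$. Then $xy'-x'y$ is a unit, while $y'=a_p-p^{k-1}x$ is not. So $y$ is a unit, and $\omega_f\wedge p^{1-k}\varphi\omega_f$ generates $\bigwedge^2\mathcal N$. Its pairing with $\eta_\alpha\wedge\eta_\beta$ is $(\alpha-\beta)p^{1-k}$, because $\eta_\alpha(\varphi\omega_f)=\beta$.
\end{proof}

\subsection{The local statement}\label{sec:local}

Until \S\ref{sec:global} we work over $K_p$. We allow $A$ to be any elliptic curve over $\cO_p$ with $\Gamma_0(N)$-structure whose formal group is Lubin--Tate for $\pm p$, and $e$ to be any $\cO_p$-generator of $T_pA$. The definition of $w$ and the constructions of \S\ref{sec:heeg} apply to such a pair with $K_p$ in place of $H$.

On the formal neighbourhood of $x_n$, trivialize $\cT_\dR$ by the horizontal sections through the images of $\omega_A$ and $\eta_A$. The Hodge line is spanned by $\omega_A+s\eta_A$ for a function $s$. By the Kodaira--Spencer isomorphism, $s$ is a local parameter. Isogenies are horizontal and preserve Hodge lines, so every branch of the Hecke correspondence preserves $s$. Trivializing determinants by $\omega_A\wedge\eta_A$, we have
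\begin{equation}\label{exp}
\bv=(\delta w)^{1-r}(\omega_A+w\eta_A)^{k-2},\qquad\omega_f=f_n(s)(\omega_A+s\eta_A)^{k-2}ds,
\end{equation}
with $f_n\in(\cK_n\otimes F)[[s]]$. Put $\tau_n=p^{n(r-1)}f_n^{(j-r)}(0)$ and
$$\cL_{A,e}(\chi)=\frac{\delta^{r-1}}{(j-r)!}\sum_{\sigma\in U/U_c}\epsilon^{-1}(\sigma)\,\sigma(\tau_c),\qquad
E_\alpha(\chi)=\begin{cases}\alpha^{-c}&\text{if }c\ge1,\\ 1-p^{k-2}\alpha^{-2}&\text{if }c=0.\end{cases}$$
Here $\sigma$ acts on the factor $\cK_c$.

\begin{theorem}\label{local}
We have $\exp^*\kappa_\alpha(\chi)=\pm E_\alpha(\chi)\cL_{A,e}(\chi)\,\eta_\alpha w^j$, with a sign independent of $A$, $e$, $\alpha$ and $\chi$.
\end{theorem}

\subsection{A formula for the dual exponential}

Call a sequence in $B_\dR\otimes D$ \emph{bounded} if it lies in $t^{-m}B_\dR^+\otimes D$ for some $m$ and is bounded in the Banach quotient by each power of $t$. We write $O(p^{in})$ for $p^{in}$ times a bounded sequence. Fix $m>j$ larger than all the pole orders that occur below, and put
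$$\BB=(t^{-m}B_\dR^+/t^mB_\dR^+)\otimes_{K_p}D,\qquad\BB_\infty=H^0(\cK_\infty,\BB).$$
There is a natural $G_{K_p}$-equivariant map $V\to\BB$.

The graded pieces of $\BB$ are $\CC_pw^i\otimes_{K_p}D$. Tate's theorems \cite[\S3]{Ta} and d\'evissage give two facts.

First, $H^1(\cK_\infty,\BB)=0$. By the open mapping theorem, every continuous cocycle on $G_{\cK_\infty}$ is then the coboundary of an element whose norm is at most a fixed multiple of the norm of the cocycle.

Second, $\gamma-\chi(\gamma)$ is bijective on the graded pieces $\widehat\cK_\infty w^i\otimes D$ of $\BB_\infty$ with $i\ne j$. On the $j$-th piece its kernel is $D_\chi$, which maps isomorphically onto its cokernel. Hence $\BB_\infty=D_\chi\oplus(\gamma-\chi(\gamma))\BB_\infty$, and we get a continuous projection $\pr:\BB_\infty\to D_\chi$. For $x\in\cK_n\otimes D$ with $n\ge c$, it kills $xw^i$ if $i\ne j$, and
\begin{equation}\label{pr}
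\pr(xw^j)=d_n^{-1}\sum_{\sigma\in U/U_n}\epsilon^{-1}(\sigma)\sigma(x)\,w^j .
\end{equation}

\begin{proposition}\label{key}
Let $\by_n\in H^1(K_p,T\otimes R)$ for all large $n$. Suppose the image of $\by_n$ in $H^1(\cK_n,T\otimes W_n)$ is represented by a cocycle that becomes the coboundary of $b_n\in\BB\otimes_FW$. Suppose also that $(b_n,\bv)=b_n^\circ+O(p^{n(k-2)})$ with $b_n^\circ\in\BB_\infty$. Then
$$\exp^*\by_n(\chi)=\frac{\delta^{k-2}J}{(k-2)!}\,d_n\pr(b_n^\circ)+O(p^{n(k-1)}).$$
\end{proposition}

\begin{proof}
Put $q=\chi(\gamma)[\gamma]-1$, which generates the kernel of $x\mapsto x(\chi)$. Let $R_n'=R/qP_n$. This is a finite free $\cO$-module, and we norm tensor products with it by means of any $\cO$-basis. By Shapiro's lemma, $\by_n$ has a representing cocycle that modulo $P_n$ is the coboundary of some $\mathbf b\in\BB\otimes R_n$ whose component in $\BB\otimes W_n$ is $b_n$.

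The group $G_{\cK_\infty}$ acts trivially on $R_n'$. So there is a bounded $\mathbf a\in\BB\otimes R'_n$ such that, after subtracting its coboundary, the cocycle is inflated from $U$. Its value $\mathbf x\in\BB_\infty\otimes R'_n$ at $\gamma$ is bounded. Write $\pr(\mathbf x)=\lambda+q\mathbf x'$, with $\lambda\in D_\chi$ and $\mathbf x'$ both bounded.

By \cite[Ch.~II, \S1]{Ka}, the image of $\by_n(\chi)$ in $H^1(K_p,B_\dR^+\otimes V_\chi)$ is $\exp^*\by_n(\chi)\cup\log\chi_{\rm cyc}$. By \eqref{w}, $\log\chi_{\rm cyc}-\log\nu$ is the coboundary of $\log(t/w)\in B_\dR^+$. Hence
$$\lambda=\log\nu(\gamma)\cdot\exp^*\by_n(\chi).$$

Modulo $P_n$ the element $\mathbf b-\mathbf a$ is fixed by $G_{\cK_\infty}$, and $(\gamma-1)(\mathbf b-\mathbf a)=\mathbf x$. So $\pr(\mathbf b-\mathbf a)=\lambda q^{-1}+\mathbf x'$. The component of $q^{-1}\in R_n[1/p]$ in $W$ is $(\chi(\gamma_n)\gamma_n-1)^{-1}\bv$. Since $(W_n,\bv)\subset p^{n(k-2)}\cO$, we obtain
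$$\pr(b_n^\circ)=\lambda\,\bigl((\chi(\gamma_n)\gamma_n-1)^{-1}\bv,\bv\bigr)+O(p^{n(k-2)}).$$

For $x\in\cO_p^\times$ we have $e\wedge xe=\delta^{-1}(x-\bar x)\xi$. This gives $(u\bv,\bv)=\delta^{2-k}\nu(u)^{1-r}(\nu(u)-1)^{k-2}$ for $u\in U$. Put $l_n=d_n\log\nu(\gamma)$. For large $n$ the pairing above therefore equals
$$\delta^{2-k}\sum_{i=0}^{k-2}\binom{k-2}{i}\frac{(-1)^i}{\exp((j+1-r+i)l_n)-1}=\frac{\delta^{2-k}(k-2)!}{l_nJ}+O(p^{n(k-2)}).$$
To see the last equality, expand $1/(\exp(x)-1)$ as a Laurent series. The polar term gives the main term, and the finite difference of order $k-2$ kills the terms of degree $0,\dots,k-3$. The proposition follows.
\end{proof}

\subsection{Deformations of CM points}

Let $0\to T\otimes\cS\to\LL\to\cO\to0$ be the extension of local systems with class $\fh$. Its rational fibres are de Rham. Indeed, for $k=2$ they are Kummer extensions. For $k>2$ the class of the fibre at $x$ is, up to sign, a pullback of the extension $H^1(Y_{\overline\QQ},x;\cS)$, which occurs in the relative cohomology of a Kuga--Sato variety.

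By \cite[Thms.~1.3 and 3.9]{LZ}, $\LL$ is therefore a de Rham local system. By \cite[Thm.~1.1]{DLLZ} it has an associated algebraic connection
$$0\to D\otimes\cS_\dR\to\LL_\dR\to\cO_Y\otimes F\to0,$$
with functorial comparison isomorphisms in cohomology. As $Y$ is affine, $1$ lifts to a global section $1_\dR$ of $\LL_\dR$. Put $\bw=\nabla1_\dR$. Comparing connecting homomorphisms shows that the class of $\bw$ is, up to sign, the identity in $D\otimes D^*$.

Let $Z$ be the locus of good reduction on which the Hasse invariant has valuation at most a fixed small positive rational number. By \cite[Thm.~3.10.7]{Kz}, for $n\geq1$ the Hasse invariant of $A_n$ has valuation $1/d_n$, and the quotient of $A_n$ by its canonical subgroup is $A_{n-1}$. In particular $x_n\in Z$ for large $n$.

Let $\tilde x_n$ be the $B_\dR^+$-point $s=w$ of the formal neighbourhood of $x_n$. To evaluate a section of a connection at $\tilde x_n$, we expand it in a horizontal frame and substitute $s=w$. Choose $1_n\in\LL_{x_n}$ lifting $1$.

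\begin{lemma}\label{bounded}
Let $g$ be a rigid section of $D\otimes\cS_\dR$ on $Z$. Then $(g(\tilde x_n),\bv)$ and $(1_n-1_\dR(\tilde x_n),\bv)$ are $O(p^{n(r-1)})$.
\end{lemma}

\begin{proof}
We use the period sheaves of \cite[\S\S6--7]{Sc}. Cover the frame bundle of $\cT$ over $Z_{\CC_p}$ by finitely many affinoid perfectoid objects $\tilde Z$ of the pro-\'etale site, such that on each of them:
\begin{itemize}
\item $1$ lifts to a section $1_{\rm et}$ of $\LL$;
\item $\cT_\dR$ has a basis $\omega,\eta$, with $\omega$ an integral generator of the Hodge bundle;
\item $\cO\BB_\dR^+=\BB_\dR^+[[X]]$, as in \cite[Prop.~6.10]{Sc}.
\end{itemize}
Write the first vector of the universal frame as $\mathbf e=a_1\omega+a_2\eta$. Then $a_1\in\cO\BB_\dR^+$ and $a_2\in{\rm Fil}^1\cO\BB_\dR^+$. Modulo ${\rm Fil}^1$, the function $a_1$ is the image of $\mathbf e$ under the Hodge--Tate map. Replace $\tilde Z$ by the rational subset on which this image has absolute value at least $|p|$.

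Each pair $(x_n,p^{-n}e)$ with $x_n\in Z$ still lifts to a $\CC_p$-point of some $\tilde Z$. Indeed, $p^{-n}e$ generates $T_pA_n$ over its ring of endomorphisms, and the cokernel of the linearized Hodge--Tate map is killed by $p^{1/(p-1)}$ \cite[Thm.~II.1.1]{Fa}.

On $\tilde Z$ the function $a_1$ is a unit. Since $\nabla\mathbf e=0$, the Kodaira--Spencer isomorphism shows that $da_2/dX$ is a unit. Thus $\BB_\dR^+[[X]]=\BB_\dR^+[[a_2]]$, and setting $a_2=0$ defines a ring homomorphism
$$\cO\BB_\dR^+(\tilde Z)[1/t]\to\BB_\dR^+(\tilde Z)[1/t].$$
At a point over $(x_n,p^{-n}e)$, this is evaluation at the unique lift of $x_n$ whose Hodge line contains $e$. That lift is $\tilde x_n$.

Pair $g$ and $1_{\rm et}-1_\dR$ with $\mathbf e^{k-2}$, trivializing $\det\cT$ by the frame, and apply this homomorphism. We get two fixed elements of $\BB_\dR^+(\tilde Z)[1/t]$. The values of such an element at all $\CC_p$-points form a bounded set, because $\mathbb A_{\inf}(\tilde Z)[1/p]$ surjects onto every truncation of $\BB_\dR^+(\tilde Z)$. At our points $\mathbf e^{k-2}$ is a unit multiple of $p^{-n(r-1)}\bv$, and $1_{\rm et}-1_n\in T\otimes\cS_{x_n}$. The lemma follows.
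\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\phi$ be the quotient by the canonical subgroup. On the rigid cohomology of the ordinary locus, $\varphi$ is induced by $p^{r-1}\phi^*$; see \cite[\S3.5]{BDP}. We write $\varphi$ also for this operator on forms. The endomorphism $\alpha-\varphi$ of $D^*$ is $x\mapsto\eta_\alpha(x)(\alpha-\varphi)\omega_f$. So, after shrinking $Z$, there is a section $g$ with
\begin{equation}\label{frob}
(\alpha-\varphi)\bw=\pm\eta_\alpha\otimes(\alpha-\varphi)\omega_f+\nabla g .
\end{equation}

The class $x_n^*\fh$ is represented by $\sigma\mapsto(\sigma-1)1_n$. This cocycle is also the coboundary of
$$b(x_n)=1_n-1_\dR(x_n)=\bigl(1_n-1_\dR(\tilde x_n)\bigr)+\int_0^w\bw ,$$
where the integral is taken formally at $x_n$. So we may apply Proposition \ref{key} to $\by_{\alpha,n}$, with $b_n=p^{n(r-1)}(\alpha b(x_n)-p^{r-1}b(x_{n-1}))$. The map $\phi$ sends $x_n$ to $x_{n-1}$ and preserves $s$ and the horizontal frames of $\cS_\dR$. By \eqref{frob} and Lemma \ref{bounded} we may take
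$$b_n^\circ=p^{n(r-1)}\Bigl(\pm\eta_\alpha\Bigl(\int_0^w(\alpha-\varphi)\omega_f,\bv\Bigr)-(g(x_n),\bv)\Bigr).$$

The term $(g(x_n),\bv)$ involves only $w^i$ with $|i|<r$, so $\pr$ kills it. By \eqref{exp},
$$\Bigl(\int_0^w\omega_f,\bv\Bigr)=(\delta w)^{1-r}\int_0^wf_n(s)(w-s)^{k-2}ds=\delta^{1-r}\sum_{i\ge0}\frac{(k-2)!\,f_n^{(i)}(0)}{(i+k-1)!}\,w^{i+r}.$$
Only $i=j-r$ survives $\pr$. Since $p^{n(k-1)}\alpha^{-n}\to0$, Proposition \ref{key} together with \eqref{lim} and \eqref{pr} gives
$$\exp^*\kappa_\alpha(\chi)=\pm\frac{\delta^{r-1}}{(j-r)!}\lim_n\alpha^{-n}\sum_{\sigma\in U/U_n}\epsilon^{-1}(\sigma)\,\sigma\bigl(\tau_n-\alpha^{-1}p^{k-2}\tau_{n-1}\bigr)\,\eta_\alpha w^j .$$

The equation $T_p\omega_f=a_p\omega_f$ gives ${\rm Tr}\,\tau_1=a_p\tau_0$ and ${\rm Tr}\,\tau_{n+1}=a_p\tau_n-p^{k-2}\tau_{n-1}$, the traces being taken to the previous layer. So the sequence is constant for $n\ge\max(c,1)$. If $c\ge1$, take $n=c$; then $\tau_{c-1}$ contributes nothing. If $c=0$, take $n=1$ and note that $\alpha^{-1}a_p-\alpha^{-2}p^{k-2}(p+1)=1-p^{k-2}\alpha^{-2}$.
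\end{proof}

\subsection{Comparison with $L$-values}\label{sec:global}

We return to the global pair $(A,e)$ and the classes over $K$.

\begin{corollary}\label{global}
There is $\cL(\chi)\in\overline\QQ$, independent of $\alpha$, such that
$$\exp^*\kappa_\alpha(\chi)=E_\alpha(\chi)\cL(\chi)\,\eta_\alpha w^j,\qquad\cL(\chi)^2\sim p^{c(k-1)}J\,L^{\rm alg}(\chi).$$
\end{corollary}

\begin{proof}
Let $\partial$ be the Maass--Shimura operator. At a CM point, $\partial^if$ is computed by applying the Gauss--Manin connection $i$ times and projecting along the CM splitting \cite[\S1]{BDP}. In our frame the Kodaira--Spencer map sends $(\omega_A+s\eta_A)^2$ to $\pm ds$, and projection along $\eta_A$ commutes with $d/ds$. Hence $f_0^{(i)}(0)=\pm\partial^if(A,\omega_A)$, with a sign depending only on $i$.

Let $A\to A'$ be an isogeny of degree $d$, and let $\omega'$ be the differential that pulls back to $\omega_A$. Then $\omega_A$ pushes forward to $d\omega'$. So the parameter and the period attached to $\omega'$ are $s/d$ and $w/d$. Taking $A'=A_c$ gives
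$$\tau_c=\pm p^{c(r-1-j)}\partial^{j-r}f(A_c,\omega'),\qquad (A_c,\omega')=(\CC/\Omega p^{-c}\cO_{p^c},dz),$$
where $\cO_{p^c}=\ZZ+p^c\cO_K$.

The localization of the corestriction is the sum, over representatives $\sigma$ of $G_K/G_H$, of $\chi^{-1}(\sigma)$ times the local class of $(A^\sigma,\sigma e)$. By the main theorem of complex multiplication, $(A^\sigma,\sigma e)\simeq(A/A[\fa],e)$ when $\sigma$ is the Artin symbol of an ideal $\fa$ prime to $Np$. Since $\partial^{j-r}f$ has weight $2j$, Theorem \ref{local} yields the first formula with
$$\cL(\chi)=\pm\frac{\delta^{r-1}p^{c(j+r-1)}}{(j-r)!}\,\Sigma,\qquad
\Sigma=\sum_{[\fa]\in{\rm Pic}\,\cO_{p^c}}\chi^{-1}(\fa)\,{\rm N}\fa^{-j}\,\partial^{j-r}f(\CC/\Omega\fa^{-1},dz).$$
The explicit Waldspurger formula \cite[Thms.~5.4 and 5.5]{BDP}, applied with the odd conductor $p^c$, gives
$$\Sigma^2\sim p^{c(1-2j)}\,(j-r)!\,(j+r-1)!\,L^{\rm alg}(\chi).$$
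The power of $p$ comes from the factor $p^c\,{\rm vol}(\cO_{p^c})^{-2j}$ there. The second formula follows.
\end{proof}

\section{Proof}

\subsection{Descent}

By residual irreducibility and the Euler characteristic formula, $\rg(G_{K,S},\TT)$ is represented by a complex $[\Lambda^{d+2}\to\Lambda^d]$ in degrees $1$ and $2$. In particular $\bH^1$ is free.

\begin{lemma}\label{descent}
Suppose that $\bH^2$ is torsion, that $z$ generates $\chr(\bH^2)\bigwedge^2\bH^1$, and that $\exp^*z(\chi)\sim L_S^{\rm alg}(\chi)\,\bd\,w^{2j}\ne0$. Then Conjecture \ref{TNC} holds.
\end{lemma}

\begin{proof}
The maximal minors of the complex define an element $\Theta\in\bigwedge^2\Lambda^{d+2}$. Localizing at primes of height one shows that $\Theta$ generates $\chr(\bH^2)\bigwedge^2\bH^1$. So $z$ is a unit multiple of $\Theta$, and $\Theta(\chi)\neq0$. Hence $H^2(G_{K,S},V_\chi)=0$, and $z(\chi)$ is a basis of ${\det}_\cO^{-1}\rg(G_{K,S},T_\chi)$.

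The map $\exp^*$ is injective on the two-dimensional space $H^1(G_{K,S},V_\chi)$, so $H^1_f(K,V_\chi)=0$. By complex conjugation $H^1_f(K,V_\chi^*(1))=0$. Now apply Lemma \ref{period}.
\end{proof}

\subsection{The non-ordinary case}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
The recursion gives $\tilde y_{n+1}\wedge\tilde y_n=u_nQ_n\,\tilde y_n\wedge\tilde y_{n-1}$. Hence
$$\by_{\alpha,n}\wedge\by_{\beta,n}=(\beta-\alpha)\,u_0\cdots u_n\,P_n\,\kappa^\sharp\wedge\kappa^\flat .$$
Divide by $(\alpha\beta)^{n+1}=p^{(n+1)(k-1)}$ and use \eqref{Pn}. In the limit,
\begin{equation}\label{wedge}
\kappa_\alpha(\chi)\wedge\kappa_\beta(\chi)\sim(\alpha-\beta)p^{1-k}J\,\kappa^\sharp(\chi)\wedge\kappa^\flat(\chi).
\end{equation}
On the other hand, Corollary \ref{global} and Lemma \ref{FL}(ii) give
$$\exp^*(\kappa_\alpha(\chi)\wedge\kappa_\beta(\chi))\sim E_\alpha(\chi) E_\beta(\chi)\,p^{c(k-1)}J\,L^{\rm alg}(\chi)\,(\alpha-\beta)p^{1-k}\,\bd\,w^{2j}.$$
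The product $E_\alpha(\chi) E_\beta(\chi)p^{c(k-1)}$ is $1$ if $c\ge1$, and is $(1-\alpha^2p^{-k})(1-\beta^2p^{-k})$ if $c=0$. In both cases it is the Euler factor at $p$. Comparing the two formulas and multiplying by $\Eul_N$ proves the theorem.
\end{proof}

Together with Lemma \ref{descent}, this proves Theorem \ref{thm:main} for non-ordinary $f$.

\subsection{The main conjecture in rank two}

Conjugation by an element of $G_{\QQ_p}\setminus G_{K_p}$ identifies the cohomology of $\TT$ with that of $\TT^*(1)$. Local duality therefore gives a $\Lambda$-bilinear pairing $\langle\ ,\ \rangle$ on $\bH_p$. The primes $v\mid N$ are finitely decomposed in the anticyclotomic tower, so their local cohomology is torsion. By global reciprocity, $\loc(\bH^1)$ is isotropic.

Call $\bF\subset\bH_p$ \emph{Lagrangian} if, at every prime of height one, $H^2(K_p,\TT)$ vanishes, $\bH_p$ is free of rank four, and $\bF$ is an isotropic direct summand of rank two. The \emph{order} of a non-zero vector with respect to a lattice over a discrete valuation ring is the least valuation of its coordinates.

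\begin{lemma}\label{ranktwo}
Let $\bF$ be Lagrangian. Suppose that ${\rm HMC}(\bF,\kappa)$ holds and that $\loc\kappa\ne0$. Then $\bH^2$ is torsion, and the image of $\bH^1$ in $\bF^*={\rm Hom}(\bF,\Lambda)$ spans the line $(\loc\kappa)^\perp$ over ${\rm Frac}\,\Lambda$.

Let $\kappa'\in\bH^1\otimes{\rm Frac}\,\Lambda$. Suppose that at every prime of height one its image in $\bF^*$ has the same order as $\loc\kappa$ has in $\bF$. Then $\Eul_N\cdot\,\kappa\wedge\kappa'$ generates $\chr(\bH^2)\bigwedge^2\bH^1$.
\end{lemma}

\begin{proof}
Localize at a prime of height one. Let $\bH^2_0\subset\bH^2$ be the submodule of everywhere locally trivial classes. The quotient is $\bigoplus_{v\mid N}H^2(K_v,\TT)$, whose characteristic ideal is $(\Eul_N)$ by local duality. The Poitou--Tate sequence reads
$$0\to\Sel_\bF\to\bH^1\to\bF^*\to X_\bF\to\bH_0^2\to0 .$$
Global duality \cite[\S6.3]{Ne} identifies $X_\bF/X_{\bF,\rm tors}$ with $\Sel_\bF^*$, and the resulting map $\bF^*\to\Sel_\bF^*$ with the transpose of $\loc$, up to sign. This map is non-zero, which gives the first two assertions.

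Let $x$ generate $\Sel_\bF$, and complete it to a basis $x,x'$ of $\bH^1$. Let $m_1$ be the order of $\kappa$ in $\Sel_\bF$, let $m_2$ be that of $\loc x$ in $\bF$, and let $m_3$ be that of the image of $x'$ in $\bF^*$. The image of $\bF^*$ in $X_\bF$ has torsion of length $m_3$. Its image in $\Sel_\bF^*$ has colength $m_2$. Since $X_{\bF,\rm tors}$ has length $2m_1$, the length of $\bH^2_0$ is $2m_1+m_2-m_3$.

By assumption, the coefficient of $x'$ in $\kappa'$ has valuation $m_1+m_2-m_3$. So $\kappa\wedge\kappa'$ also has order $2m_1+m_2-m_3$.
\end{proof}

\subsection{The ordinary case}

Kato's local epsilon conjecture in dimension two is a theorem of Nakamura \cite{Na} and Rodrigues Jacinto \cite{RJ}. We need only the resulting integrality of the de Rham epsilon isomorphism of \cite[\S3.3]{FK}, in the following form.

Let $V'$ be a two-dimensional de Rham representation of $G_{\QQ_p}$ with stable lattice $T'$ and Hodge--Tate weights $-m\le0<m'$. Suppose that $1-\varphi$ is bijective on $D_{\rm cris}(V')$ and on $D_{\rm cris}(V'^*(1))$. Let $h\in H^1_f(\QQ_p,V')$ and $h'\in H^1(\QQ_p,V')$ be such that $t^{m'-m}\log h\wedge\exp^*h'$ is a $p$-adic unit times a generator of $\bigwedge^2T'$. Then every basis $\varepsilon$ of $\det\rg(\QQ_p,T')$ satisfies
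\begin{equation}\label{eps}
\varepsilon(h\wedge h')\sim\frac{m!}{(m'-1)!}\cdot\varepsilon_0(V')\cdot\frac{\det(1-\varphi\mid D_{\rm cris}(V'))}{\det(1-\varphi\mid D_{\rm cris}(V'^*(1)))}.
\end{equation}
Here $\varepsilon_0(V')$ is the local constant of the Weil representation $D_{\rm pst}(V')$, for an additive character with kernel $\ZZ_p$ and the measure giving $\ZZ_p$ volume one.

\begin{proof}[Proof of Theorem \ref{thm:main} for ordinary $f$]
The image of $p$ under the reciprocity map of $K_p$ fixes $\cK_\infty$. It acts on $T^+$ and $T/T^+$ by $\alpha^{\pm2}$, which has infinite order. So the local $H^2$ of $\TT^+$ and of $\TT/\TT^+$ is finite, and $\bF=H^1(K_p,\TT^+)$ is Lagrangian. By Corollary \ref{global}, $\loc\kappa_\alpha\ne0$.

Choose a basis $\varepsilon$ of $\det\rg(K_p,\TT^+)$ and view it as an alternating form on $\bF$. It is perfect at every prime of height one. By Lemma \ref{ranktwo} there is $\kappa'$ with $\langle\kappa',x\rangle=\varepsilon(\kappa_\alpha\wedge x)$ for all $x\in\bF$, and $z:=\Eul_N\cdot\,\kappa_\alpha\wedge\kappa'$ generates $\chr(\bH^2)\bigwedge^2\bH^1$. The contraction of $z$ with $\langle\ \cdot\ ,x\rangle$ is
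\begin{equation}\label{contract}
\pm\Eul_N\cdot\,\varepsilon(\kappa_\alpha\wedge x)\,\kappa_\alpha .
\end{equation}
This identity specializes at $\chi$.

Let $I={\rm Ind}_{K_p}^{\QQ_p}\chi^{-1}$. It has an integral basis $v,v'$ on which $G_{K_p}$ acts by $\chi^{-1},\chi$, and an invariant symmetric pairing with $(v,v')=1$. Put $V'=V^+\otimes I$, so that $H^1(\QQ_p,V')=H^1(K_p,V_\chi^+)$. After enlarging $F$, the space $D_\dR(V')$ has the basis $\eta_\alpha w^jv$, $\eta_\alpha w^{-j}v'$, and the first vector spans ${\rm Fil}^0$. Choose $h$ and $h'$ with $\log h=\eta_\alpha w^{-j}v'$ and $\exp^*h'=\eta_\alpha w^jv$.

By Lemma \ref{FL}(i), formula \eqref{eps} applies with $m=j-r$ and $m'=j+r$. The Weil representation of $I$ is self-dual of conductor $p^{2c}$, so its local constant is $\sim p^c$. Frobenius acts on $D_{\rm cris}(V^+)$ by $\alpha p^{-r}$. Hence $\varepsilon_0(V')\sim p^{-2rc}p^c=p^{-c(k-1)}$. The ratio of determinants in \eqref{eps} is $1$ if $c\ge1$, and is $(1-\alpha^2p^{-k})/(1-p^{k-2}\alpha^{-2})$ if $c=0$. With Corollary \ref{global} this gives
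\begin{equation}\label{final}
\Eul_N(\chi)\,E_\alpha(\chi)^2\cL(\chi)^2\,\varepsilon(h\wedge h')\sim L_S^{\rm alg}(\chi).
\end{equation}

Write $\exp^*z(\chi)=\zeta\,\bd\,w^{2j}$. Since $\exp^*$ is the transpose of $\exp$, the contraction of $z(\chi)$ with $\langle\ \cdot\ ,h\rangle$ has dual exponential $\sim\zeta\,\eta_\alpha w^j$. On the other hand, $\loc\kappa_\alpha(\chi)\equiv E_\alpha(\chi)\cL(\chi)h'$ modulo $h$. So by \eqref{contract} and \eqref{final} the same dual exponential is $\sim L_S^{\rm alg}(\chi)\,\eta_\alpha w^j$. Thus $\zeta\sim L_S^{\rm alg}(\chi)$, and Lemma \ref{descent} completes the proof.
\end{proof}

\appendix
\section{The case of elliptic curves}\label{app}

We prove Corollary \ref{B}. Take $\theta=1$, and choose a parametrization $\Pi:X_0(N)\to E$ that is surjective on $p$-adic Tate modules. Under the assumptions of the corollary, \cite[Thm.~A]{BLV} proves Conjecture \ref{IMC}(i) at ordinary primes; see also \cite{BCK}. So we suppose that $E$ is supersingular. Then $a_p=0$, and we must prove Conjecture \ref{IMC}(ii).

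\subsection{Signed local conditions}

For $k=2$ the constructions of \S\ref{sec:heeg} work over $\ZZ_p$, with $u_n=1$. We use these coefficients until \S\ref{sec:end}. Since $p$ is prime to the class number, $\Gamma=U/\mu_{p+1}$.

Over $\cO_p$ the formal group $\widehat E$ is Lubin--Tate for $-p$, so $\bH_p$ is an $\cO_p[[\Gamma]]$-module. Let $\bF^\sharp$ (resp.\ $\bF^\flat$) consist of the classes that specialize into $H^1_f$ at all finite order characters whose conductor is an even (resp.\ odd) power of $p$. By Rubin \cite{Ru} and Burungale--Kobayashi--Ota \cite{BKO}, both are free of rank one over $\cO_p[[\Gamma]]$, and
$$\bH_p=\bF^\sharp\oplus\bF^\flat .$$
They are isotropic at infinitely many characters, and $H^2(K_p,\TT)=0$. So they are Lagrangian.

We have $\tilde y_n=\pm Q_1Q_3\cdots Q_{n-1}\kappa^\sharp$ for even $n$, and $\tilde y_n=\pm Q_0Q_2\cdots Q_{n-1}\kappa^\flat$ for odd $n$. Hence $\loc\kappa^\sharp\in\bF^\sharp$ and $\loc\kappa^\flat\in\bF^\flat$. Up to a unit, $\kappa^\sharp$ is the signed Heegner class of the non-exceptional sign in \cite{BLV}, where the index $n$ corresponds to conductor $p^{n+1}$. So \cite[Thm.~A]{BLV} states that
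\begin{equation}\label{BLV}
{\rm HMC}(\bF^\sharp,\kappa^\sharp)\text{ holds.}
\end{equation}

\subsection{An auxiliary point}

The choice of point in the next lemma follows an idea of \cite{BKO}.

\begin{lemma}\label{aux}
There is a local pair $(A',e')$ as in \S\ref{sec:local} whose classes $\kappa_0^\sharp$ and $\kappa_0^\flat$ generate $\bF^\sharp$ and $\bF^\flat$.
\end{lemma}

\begin{proof}
The reduction of $f$ is non-zero at some supersingular point, since otherwise its quotient by the Hasse invariant would have weight $3-p<0$. Take the model of this point over $\mathbb F_{p^2}$ with Frobenius $-p$. Every lift to $\cO_p$ has a Lubin--Tate formal group. Indeed, $\cO_p$ acts on the filtered Dieudonn\'e module through its two embeddings, on the Hodge line and on its Frobenius image.

The Manin constant is prime to $p$, so $\Pi$ is \'etale at the chosen point. We can therefore choose a lift $A'$ whose class $y_0$ in $E(K_p)\widehat\otimes\ZZ_p=\widehat E(K_p)$ is not divisible by $p$. Take any $e'$. Then $\kappa_0^\sharp$ generates $\bF^\sharp$.

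Let $\cK_n'$ be the fixed field of $\mu_{p+1}$ in $\cK_n$, and let $\mathfrak m_n$ be its maximal ideal. Let $y_n'\in\widehat E(\mathfrak m_n)$ be the trace of $y_n$. The trace of $y_2'$ to $K_p$ is $-(p+1)y_0$, which has valuation $1$. The cyclic extension $\cK_2'/K_p$ has degree $p$ and different $\mathfrak m_2^{2p-2}$. So both trace and norm send $\mathfrak m_2^2$ into $p^2\cO_p$. Grouping monomials into Galois orbits, we see that the trace in $\widehat E$ does the same. Hence $y_2'$ is a uniformizer.

The curve $A'_2$ is the quotient of $A_3'$ by its canonical subgroup, and the same holds for their conjugates. The map $\Pi$ commutes with Frobenius modulo $p$. So $y_2'\equiv(y_3')^p\pmod{p^{1/2}}$ in a formal parameter over $\ZZ_p$, and $y_3'$ is also a uniformizer.

For $x\in\bF^\flat$, the image of $Q_0Q_2x$ in $H^1(\cK_3',T)$ lies in $H^1_f=\widehat E(\mathfrak m_3)$. For $x=\kappa_0^\flat$ this image is $\pm y_3'$. Both $p$ and $\gamma-1$ send $\widehat E(\mathfrak m_3)$ into $\widehat E(\mathfrak m_3^2)$. Hence $\kappa_0^\flat\notin(p,\gamma-1)\bF^\flat$, and $\kappa_0^\flat$ is a generator.
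\end{proof}

\subsection{Completion of the proof}\label{sec:end}

Write $\loc\kappa^\sharp=\lambda^\sharp\kappa_0^\sharp$ and $\loc\kappa^\flat=\lambda^\flat\kappa_0^\flat$, with $\lambda^\sharp,\lambda^\flat\in\cO_p[[\Gamma]]$. A bar denotes conjugation of coefficients.

\begin{lemma}\label{conj}
We have $\lambda^\flat=\overline{\lambda^\sharp}$.
\end{lemma}

\begin{proof}
Let $\eta_0,\eta_1\in D$ be the basis dual to $\omega_f,\varphi\omega_f$. The ring $\cO_p$ acts on these two vectors through its two embeddings, and $\eta_\alpha=\eta_0-\alpha\eta_1$.

Let $\chi'$ be a character of $\Gamma$ of infinity type $(j',-j')$, with $j'\geq 1$ and even conductor exponent. By \eqref{lim} and \eqref{wedge},
$$\kappa_\alpha(\chi')=x^\sharp\kappa^\sharp(\chi')+\alpha x^\flat\kappa^\flat(\chi'),$$
with non-zero scalars $x^\sharp,x^\flat$ that are the same for both roots and for both pairs. The factor $E_\alpha(\chi')$ is also the same for both roots. Add and subtract the formulas of Corollary \ref{global} for $\alpha$ and $-\alpha$. This gives
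$$\exp^*\kappa^\sharp(\chi')=\mu\,\eta_0w^{j'}/x^\sharp,\qquad\exp^*\kappa^\flat(\chi')=-\mu\,\eta_1w^{j'}/x^\flat$$
for a single scalar $\mu$. By Theorem \ref{local}, the same formulas hold for $\kappa_0^\sharp,\kappa_0^\flat$ with a scalar $\mu_0$.

We have $\mu_0\ne0$, because $\kappa_0^\sharp$ and $\kappa_0^\flat$ generate $\bH_p$ and $\exp^*$ is $\cO_p$-linear and non-zero. So at $\chi'$ the element $\lambda^\sharp$ acts on $\eta_0$, and $\lambda^\flat$ acts on $\eta_1$, by the same scalar $\mu/\mu_0$. There are infinitely many such $\chi'$, and the lemma follows.
\end{proof}

Extend scalars to $\cO$ and decompose under the action of $\cO_p$. By Lemma \ref{conj}, the coordinates of $\loc\kappa^\sharp$ in $\bF^\sharp$ and those of $\loc\kappa^\flat$ in $\bF^\flat\simeq(\bF^\sharp)^*$ are both $\{\lambda^\sharp,\overline{\lambda^\sharp}\}$. So the two classes have the same order at every prime of height one. They are non-zero by Theorem \ref{thm:zeta}, since $L(E/K,\chi^{-1},1)\ne0$.

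Now \eqref{BLV} and Lemma \ref{ranktwo}, with $\kappa'=\kappa^\flat$, give Conjecture \ref{IMC}(ii). Corollary \ref{B} follows from Theorem \ref{thm:main}. \qed

\end{document}
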